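\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\title{A dimension-free characterization of variance domination\\
for H\"ormander--Mikhlin multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
We determine which Fourier multipliers on $\RR^n$ satisfy a pointwise
domination of Poisson variances. The best constant is comparable, with
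bounds independent of $n$, to a scale-invariant Sobolev norm of the symbol
of order $(n+1)/2$. There is such a characterization for each stable
semigroup of index $0<\alpha<2$, and for Schur multipliers in operator
order, including infinite-dimensional settings. On the line, we replace
Mei's constant $M+2D$ by the optimal $D+\sqrt{M^2+D^2}$. For the vector
Riesz transform, the best constant valid in all dimensions is
$\Gamma(1/4)/\Gamma(3/4)$.
\end{abstract}

\section{Introduction}\label{sec:introduction}
H\"ormander's condition of order $s$ for a symbol $\mu$ on $\RR^n$ reads
\[
 \|\mu\|_{(s)}=\sup_{R>0}\|\chi\,\mu(R\,\cdot)\|_{H^s(\RR^n)}<\infty,
\]
where $\chi\in C_c^\infty(\RR^n\setminus\{0\})$ generates a dyadic partition
of unity. For $s>n/2$ it makes the Fourier multiplier $T_\mu$ bounded on
BMO. Mei \cite{Mei} recently found a pointwise inequality behind this fact
when $n=1$. Let $P_t$ be the Poisson semigroup and
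$V_t(f)=P_t|f|^2-|P_tf|^2$ its variance. If $|\mu|\le M$ and
$|\xi\mu'(\xi)|\le D$, he proved that
\begin{equation}\label{eq:domination}
 V_t(T_\mu f)(x)\le K^2\,V_t(f)(x)
 \qquad\text{for all $f\in L^2$, all $t>0$ and all $x$,}
\end{equation}
with $K=M+2D$. He also proved the operator-valued version and its analogue
for Schur multipliers on the line.

Here we characterize \eqref{eq:domination} in every dimension, and for
every semigroup $P_t=e^{-t(-\Delta)^{\alpha/2}}$ with $0<\alpha\le2$.
Let $\kappa_\alpha(\mu)\in[0,\infty]$ be the least admissible $K$. Put
$\phi_t(\xi)=t|\xi|^\alpha e^{-t|\xi|^\alpha}$, and let
$c_{n,\alpha}|x|^{-n-\alpha}$ be the L\'evy density of the semigroup.
For $0<\alpha<2$, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:intro-main}
 \kappa_\alpha(\mu)^2\asymp
 \sup_{t>0}\frac1{c_{n,\alpha}\,t}
 \int_{\RR^n}|(\mu\phi_t)^\vee(x)|^2\,|x|^{n+\alpha}\,dx,
\end{equation}
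\emph{with constants that depend only on $\alpha$}. For fixed $n$, the right
side is finite exactly when $\|\mu\|_{((n+\alpha)/2)}$ is. A symbol thus
satisfies H\"ormander's condition for some $s>n/2$ if and only if it
satisfies \eqref{eq:domination} for some stable semigroup. For the heat
semigroup, only constant symbols satisfy \eqref{eq:domination}.

We find two sharp constants for the Poisson semigroup. Under Mei's
hypotheses on the line, the optimal constant in \eqref{eq:domination} is
\[
 K=D+\sqrt{M^2+D^2}.
\]
A comparison of variances at two different times lowers the BMO bound
further, to $\sqrt{MK}$. For the Riesz transforms on $\RR^n$ we prove
\[
 \sum_{j=1}^nV_t(R_jf)\le\varkappa^2\,V_t(f),\qquad
 \varkappa=\frac{\Gamma(1/4)}{\Gamma(3/4)}=2.958\ldots,
\]
and no smaller constant works for all $n$. Each of these results has an
operator-valued version and a Schur multiplier version. In the latter, the
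semigroup multiplies a kernel by $e^{-t|b(x)-b(y)|^\alpha}$, where $b$ is
any measurable map into a separable Hilbert space. We do not determine the
exact BMO bound on the line: as $D/M\to\infty$, we only place it
asymptotically between $\sqrt{\pi MD/2}$ and $\sqrt{2MD}$.

The closest work besides \cite{Mei} is that of Junge, Mei and Parcet
\cite[Theorem B2]{JMP}. They showed that a Sobolev condition with analytic
cutoffs, of the same kind as \eqref{eq:intro-main}, is sufficient for
dimension-free $L^p$ bounds, and they remark that their approach gives no
BMO estimates. The link between this Sobolev space and the cocycle of the
fractional Laplacian comes from their paper. The H\"ormander--Mikhlin
theorem for Schur multipliers is due to Conde-Alonso, Gonz\'alez-P\'erez,
Parcet and Tablate \cite{CGPT}, and dimension-free Schatten bounds for
Riesz--Schur transforms are in \cite{GPPR}. If constants may depend on $n$,
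Lemma~\ref{lem:time} below turns \eqref{eq:domination} into a multiplier
problem for $L^2$ with a power weight, the subject of Muckenhoupt, Wheeden
and Young \cite{MWY}. Our use of imaginary powers and the Mellin transform
follows Cowling \cite{Cowling}; for imaginary powers on semigroup BMO see
\cite{JM,FMS}. The order $\sqrt{MD}$ is the one given in the scalar case by
the classical molecular argument \cite{CW}. Finally, \cite{Mei} announces
heat-semigroup and higher-dimensional extensions by Cano, Mei and Ricard,
which we have not seen.

Section~\ref{sec:fourier} develops the kernel inequalities and applies them
to Fourier multipliers. Section~\ref{sec:schur} applies the same
inequalities to Schur multipliers. Appendix~\ref{app:hormander} compares
\eqref{eq:intro-main} with H\"ormander's condition, and
Appendix~\ref{app:lower} proves the optimality assertions.

\section{H\"ormander--Mikhlin theory in every dimension}\label{sec:fourier}

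Our Fourier transform is $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$, with
inverse $u\mapsto u^\vee$. Fix $0<\alpha\le2$, and let $P_t$ have symbol
$e^{-tL}$, where $L(\xi)=|\xi|^\alpha$. The case $\alpha=1$ is the Poisson
semigroup of \cite{Mei}. We write
\[
 \phi_t=tLe^{-tL},\qquad \beta=\alpha/2,\qquad
 \|f\|_{\bmo(P)}=\sup_{t>0}\|V_t(f)\|_\infty^{1/2}.
\]
The letter $C$ stands for constants that depend only on $\alpha$.

\subsection{Covariance kernels and the Mellin transform}\label{sec:kernels}
We work in a setting that covers both kinds of multipliers. Let $E$ be a
separable real Hilbert space, $\Omega$ a $\sigma$-finite measure space, and
$b:\Omega\to E\setminus\{0\}$ a measurable map. Functions and kernels on
$E\setminus\{0\}$ are regarded as defined on $\Omega$ by composition with
$b$. For Fourier multipliers, $\Omega=\RR^n\setminus\{0\}$ and $b$ is the
identity.

A \emph{test function} is a $g\in L^1(\Omega)$ such that $|b|$ is bounded on
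$\{g\ne0\}$. All our kernels are bounded when $|b|$ is bounded in both
variables. We put
\[
 Q_B(g)=\iint\overline{g(y)}\,g(z)B(y,z)\,dy\,dz,\qquad
 [u](y,z)=\overline{u(y)}\,u(z),
\]
and write $B\preceq B'$ if $Q_B(g)\le Q_{B'}(g)$ for all test functions.
A \emph{Gram kernel} is a countable sum $G=\sum_i[\theta_i]$. Every
continuous positive semidefinite kernel on $E$ has this form. Since
$Q_{BG}(g)=\sum_iQ_B(\theta_ig)$, \emph{multiplication by a Gram kernel
preserves the order $\preceq$}.

Let $\HH(G)$ be the space of functions $u=\sum_ih_i\theta_i$ with
$h\in\ell^2$, modulo null functions and with the quotient norm. This is the
reproducing kernel space of $G$ \cite{Aronszajn}; functions outside it are
given infinite norm. The Riesz representation theorem gives
\begin{equation}\label{eq:rkhs}
 \|u\|_{\HH(G)}\le a\iff[u]\preceq a^2G,\qquad
 Q_G(g)^{1/2}=\sup_{\|u\|_{\HH(G)}\le1}\Bigl|\int gu\Bigr|.
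\end{equation}
Hence, for bounded $\mu$,
\begin{equation}\label{eq:multiplier}
 [\mu]G_1\preceq K^2G_2\iff
 \|\mu u\|_{\HH(G_2)}\le K\|u\|_{\HH(G_1)}\ \text{ for all }u\in\HH(G_1).
\end{equation}

The kernels of interest are
\[
 v_t(\xi,\eta)=e^{-t|\xi-\eta|^\alpha}-e^{-t|\xi|^\alpha-t|\eta|^\alpha},
 \qquad
 k(\xi,\eta)=|\xi|^\alpha+|\eta|^\alpha-|\xi-\eta|^\alpha,
\]
and $\omega(\xi,\eta)=\langle\xi,\eta\rangle/(|\xi||\eta|)$. The last is
plainly a Gram kernel. By Schoenberg's theorem \cite{Sch38}, so are $k$ and
$e^{-t|\xi-\eta|^\alpha}$, and therefore also $v_t=[e^{-tL}](e^{tk}-1)$.

The first lemma removes the time variable. Its identity is the kernel form
of Meyer's formula for the variance in terms of the carr\'e du champ.

\begin{lemma}\label{lem:time}
For a bounded Gram kernel $\Lambda$ on $\Omega$, one has
$\Lambda v_t\preceq K^2v_t$ for every $t>0$ if and only if
$\Lambda k\preceq K^2k$.
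\end{lemma}
\begin{proof}
The fundamental theorem of calculus gives
\[
 v_t=k\int_0^te^{-s|\xi-\eta|^\alpha}\,[e^{-(t-s)L}]\,ds.
\]
The integral is a Gram kernel, so the second inequality implies the first.
Conversely, $v_t/t\to k$ uniformly on bounded sets as $t\to0$.
\end{proof}

We denote the least such $K$ by $\kappa(\Lambda)$. For the rest of this
subsection $\alpha<2$, and $c_\beta=\beta/\Gamma(1-\beta)$. The next formula
expands $k$ with weights that do not depend on $E$.

\begin{lemma}[Mellin identity]\label{lem:mellin}
We have
\begin{equation}\label{eq:mellin}
 k=\sum_{j\ge0}\omega^j\int_\RR w_j(\tau)\,[L^{1/2+i\tau}]\,d\tau,\qquad
 w_j(\tau)=\frac{\beta c_\beta}{2\pi}\,\frac{2^j}{j!}\,
 \Bigl|\Gamma\Bigl(\frac{j-\beta}2+i\beta\tau\Bigr)\Bigr|^2.
\end{equation}
Consequently, with $\Theta(\tau)=C(1+|\tau|)e^{\pi\beta|\tau|/2}$,
\begin{equation}\label{eq:powers}
 \Theta(\tau)^{-2}k\preceq[L^{i\tau}]\,k\preceq\Theta(\tau)^2k,
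 \qquad\tau\in\RR.
\end{equation}
\end{lemma}
\begin{proof}
Put $\gamma_s(\xi,\eta)=e^{-s|\xi-\eta|^2}-e^{-s|\xi|^2}-e^{-s|\eta|^2}+1$.
Let $f_0(u)=e^{-u}-1$, and $f_j(u)=u^{j/2}e^{-u}$ for $j\ge1$. The formula
$z^\beta=c_\beta\int_0^\infty(1-e^{-sz})s^{-1-\beta}\,ds$ and the power
series of $e^{2s\langle\xi,\eta\rangle}$ give
\begin{equation}\label{eq:gaussian}
 k=c_\beta\int_0^\infty\gamma_s\,\frac{ds}{s^{1+\beta}},\qquad
 \gamma_s=\sum_{j\ge0}\frac{2^j}{j!}\,\omega^j\,[f_j(s|\cdot|^2)]\succeq0.
\end{equation}
For every $j\ge0$,
\[
 \int_0^\infty f_j(s|\xi|^2)\,s^{-\beta/2-i\sigma}\,\frac{ds}s
 =\Gamma\Bigl(\frac{j-\beta}2-i\sigma\Bigr)|\xi|^{\beta+2i\sigma};
\]
for $j=0$ this uses $-1<-\beta/2<0$. Plancherel's theorem in $\log s$ and
the substitution $\sigma=\beta\tau$ yield \eqref{eq:mellin}. The
interchanges are justified by positivity when $\xi=\eta$, and then by
Cauchy--Schwarz in general.

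For $a\ge1/2$, the product formula for $\Gamma$ gives
\[
 \bigl|\partial_y\log|\Gamma(a+iy)|\bigr|
 =\sum_{l\ge0}\frac{|y|}{(a+l)^2+y^2}
 \le\frac\pi2\tanh(\pi|y|)\le\frac\pi2.
\]
This applies to $a=(j-\beta)/2$ when $j\ge2$. For $j=0,1$ we apply it to
$a+1$, using $\Gamma(a+iy)=\Gamma(a+1+iy)/(a+iy)$ and
$|a+iy|\le(1+|y-y'|/|a|)\,|a+iy'|$. Thus
$w_j(\sigma-\tau)\le\Theta(\tau)^2w_j(\sigma)$ for all $j,\sigma,\tau$.
Multiplication by $[L^{i\tau}]$ translates each weight in \eqref{eq:mellin}
by $\tau$, which proves the upper bound in \eqref{eq:powers}. For the lower
bound, multiply the upper bound at $-\tau$ by $[L^{i\tau}]$.
\end{proof}

\begin{lemma}\label{lem:three}
For $l=1,2$ let $\Phi_l=\int_0^\infty[(tL)^le^{-tL}]\,dt/t$. Then, for all
$t>0$,
\begin{gather}
 C^{-1}k\preceq\Phi_l\,k\preceq Ck,\label{eq:square}\\
 t\,[e^{-tL}]\,k^2\preceq Ck,\label{eq:product}\\
 [\phi_t]\preceq Ct\,k.\label{eq:cutoff}
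\end{gather}
\end{lemma}
\begin{proof}
Plancherel's theorem in $\log t$ gives
$\Phi_l=(2\pi)^{-1}\int|\Gamma(l+i\tau)|^2[L^{i\tau}]\,d\tau$. By Stirling's
formula, $|\Gamma(l+i\tau)|^2$ is at most a polynomial times
$e^{-\pi|\tau|}$. Its product with $\Theta^2$ is integrable because
$\beta<1$. So \eqref{eq:square} follows from \eqref{eq:powers}.

For \eqref{eq:product}, write
$e^{-tz^\beta}=\int_0^\infty e^{-sz}\rho_t(s)\,ds$, where $\rho_t$ is the
one-sided stable probability density \cite[Section IX.11]{Yosida}. Fix
$\pi/2<\vartheta<\min\{\pi,\pi/(2\beta)\}$. Laplace inversion along the two
rays $\arg\lambda=\pm\vartheta$ gives
\[
 \rho_t(s)=\frac1{2\pi i}\int e^{s\lambda}(e^{-t\lambda^\beta}-1)\,d\lambda
 \le Ct\,s^{-1-\beta},
\]
since $\int e^{s\lambda}\,d\lambda=0$ and
$|e^{-t\lambda^\beta}-1|\le t|\lambda|^\beta$ on these rays. Now keep only
the quadratic term of $e^{tk}-1$ and use \eqref{eq:gaussian}:
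\[
 \frac{t^2}2[e^{-tL}]k^2\preceq v_t\preceq v_t+[1-e^{-tL}]
 =\int_0^\infty\gamma_s\,\rho_t(s)\,ds\preceq Ct\,k.
\]

For \eqref{eq:cutoff}, Mellin inversion gives
$\phi_t=(2\pi)^{-1}\int\Gamma(\frac12-i\tau)(tL)^{1/2+i\tau}\,d\tau$. Hence
\[
 \Bigl|\int g\phi_t\Bigr|^2
 \le\frac t{4\pi^2}\int_\RR\frac{|\Gamma(\frac12+i\tau)|^2}{w_0(\tau)}\,d\tau
 \cdot\int_\RR w_0(\tau)\Bigl|\int gL^{1/2+i\tau}\Bigr|^2d\tau.
\]
The first integral on the right is finite, again because $\beta<1$. The
second is at most $Q_k(g)$ by \eqref{eq:mellin}.
\end{proof}

We can now show that it suffices to test a multiplier on the single family
$(\phi_t)$.

\begin{proposition}[Testing condition]\label{prop:testing}
Let $\Lambda$ be a bounded Gram kernel on $\Omega$, and let
$A(\Lambda)\in[0,\infty]$ be the least $A$ such that
$\Lambda[\phi_t]\preceq A^2t\,k$ for all $t>0$. Then
\[
 C^{-1}A(\Lambda)\le\kappa(\Lambda)\le C\,A(\Lambda).
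\]
For a bounded function $\mu$, one has
$A([\mu])=\sup_{t>0}t^{-1/2}\|\mu\phi_t\|_{\HH(k)}$.
\end{proposition}
\begin{proof}
The first inequality follows on multiplying \eqref{eq:cutoff} by $\Lambda$.
For the second, multiply $\Lambda[\phi_t]\preceq A^2tk$ by the Gram kernel
$[\phi_t][e^{-tL}]k$ and apply \eqref{eq:product}:
\[
 \Lambda\,[(tL)^2e^{-3tL}]\,k
 \preceq A^2[\phi_t]\cdot t[e^{-tL}]k^2
 \preceq CA^2[\phi_t]\,k.
\]
Integration against $dt/t$ gives $3^{-4}\Lambda\Phi_2k\preceq CA^2\Phi_1k$.
Two uses of \eqref{eq:square} now give
\[
 \Lambda k\preceq C\Lambda\Phi_2k\preceq CA^2\Phi_1k\preceq CA^2k.
\]
The last assertion is \eqref{eq:rkhs}.
\end{proof}

\subsection{The scalar theorem}
From now until the end of the section, $\Omega=\RR^n\setminus\{0\}$.

\begin{lemma}\label{lem:fourier}
Let $\mu_1,\dots,\mu_N\in L^\infty(\RR^n)$ and $t,t'>0$. The inequality
$\sum_iV_t(T_{\mu_i}f)\le K^2V_{t'}(f)$ holds everywhere, for all $f\in L^2$,
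if and only if $\sum_i[\mu_i]v_t\preceq K^2v_{t'}$. In particular,
$\kappa_\alpha(\mu)=\kappa([\mu])$.
\end{lemma}
\begin{proof}
If $\widehat f\in L^1\cap L^2$, Fourier inversion gives $V_t(f)(x)=Q_{v_t}(g)$
with $g(\xi)=(2\pi)^{-n}\widehat f(\xi)e^{ix\cdot\xi}$. Replacing $f$ by
$T_{\mu_i}f$ replaces $g$ by $\mu_ig$. The form $Q_{v_t}$ is continuous on
$L^1$. The map $f\mapsto V_t(f)(x)$ is continuous on $L^2$, because the
convolution kernel of $P_t$ lies in $L^2\cap L^\infty$. Both implications
follow by density.
\end{proof}

For $\alpha<2$, the constant $c_{n,\alpha}$ is defined by
$|\xi|^\alpha=c_{n,\alpha}\int(1-\cos x\cdot\xi)\,|x|^{-n-\alpha}\,dx$.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $0<\alpha<2$ and $\mu\in L^\infty(\RR^n)$, and set
\[
 A_\alpha(\mu)^2=\sup_{t>0}\frac1{c_{n,\alpha}\,t}
 \int_{\RR^n}|(\mu\phi_t)^\vee(x)|^2\,|x|^{n+\alpha}\,dx.
\]
There is a constant $C$, depending only on $\alpha$, such that
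\[
 C^{-1}A_\alpha(\mu)\le\kappa_\alpha(\mu)\le C\,A_\alpha(\mu).
\]
Consequently, $\|T_\mu f\|_{\bmo(P)}\le CA_\alpha(\mu)\|f\|_{\bmo(P)}$ for
$f\in L^2\cap\bmo(P)$. With constants that also depend on $n$ and $\chi$,
\begin{equation}\label{eq:hormander}
 \kappa_\alpha(\mu)\asymp\|\mu\|_{((n+\alpha)/2)}.
\end{equation}
For $\alpha=2$, $\kappa_2(\mu)$ is finite only when $\mu$ is constant almost
everywhere.
\end{theorem}

\begin{proof}
We claim that every $u\in L^1(\RR^n)$ with $|u|/L$ bounded satisfies
\begin{equation}\label{eq:sobolev}
 \|u\|_{\HH(k)}^2=c_{n,\alpha}^{-1}\int_{\RR^n}|u^\vee(x)|^2\,|x|^{n+\alpha}\,dx,
\end{equation}
where both sides may be infinite. Put $\nu(x)=c_{n,\alpha}|x|^{-n-\alpha}$.
The definition of $c_{n,\alpha}$ gives
\[
 k(\xi,\eta)=\int(e^{ix\cdot\xi}-1)(e^{-ix\cdot\eta}-1)\,\nu(x)\,dx.
\]
So $\HH(k)$ consists of the functions $u(\xi)=\int(e^{-ix\cdot\xi}-1)h(x)\,dx$
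with $h\in L^2(dx/\nu)$, and it carries the quotient norm. Pairing $u^\vee$
with $C_c^\infty(\RR^n\setminus\{0\})$ shows that necessarily $h=u^\vee$ almost
everywhere. Conversely, suppose that the right side of \eqref{eq:sobolev}
is finite. Then the bounded function $u^\vee$ is integrable by
Cauchy--Schwarz, so $u$ has a continuous representative. This
representative vanishes at $0$, that is, $\int u^\vee=0$. Hence $u$ has the
stated form with $h=u^\vee$, and the claim is proved.

Applying \eqref{eq:sobolev} to $u=\mu\phi_t$ gives $A([\mu])=A_\alpha(\mu)$.
The two-sided bound follows from Lemma~\ref{lem:fourier} and
Proposition~\ref{prop:testing}, and the BMO bound follows by taking suprema.
The equivalence \eqref{eq:hormander} is proved in
Appendix~\ref{app:hormander}.

If $\alpha=2$, then $k=2\,\xi\cdot\eta$ and $\HH(k)$ is the space of linear
forms. If $\kappa_2(\mu)<\infty$, then by \eqref{eq:multiplier} each
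$\mu\xi_i$ agrees almost everywhere with a linear form $\ell_i$. For $n=1$
this says that $\mu$ is constant. For $n\ge2$, the identity
$\xi_2\ell_1=\xi_1\ell_2$ makes $\ell_1$ a multiple of $\xi_1$, with the same
conclusion.
\end{proof}

For the Poisson semigroup, \eqref{eq:hormander} shows that Mikhlin's
condition with $[n/2]+1$ derivatives suffices in every dimension. On the
line, it shows that a bounded symbol satisfies \eqref{eq:domination} for some
$K$ precisely when it is locally absolutely continuous off $0$ and
$\sup_{R>0}R\int_{R<|\xi|<2R}|\mu'|^2<\infty$.

\subsection{Optimal constants for the Poisson semigroup}
In this subsection $\alpha=1$.

\begin{theorem}\label{thm:line}
Let $M>0$, $D\ge0$ and $K=D+\sqrt{M^2+D^2}$. Suppose that $\mu$ is locally
absolutely continuous on $\RR\setminus\{0\}$, with $|\mu|\le M$ and
$|\xi\mu'(\xi)|\le D$ almost everywhere. For $f\in L^2(\RR)$, $t>0$ and
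$x\in\RR$,
\[
 V_t(T_\mu f)(x)\le K^2\,V_t(f)(x),\qquad
 V_t(T_\mu f)(x)\le MK\,V_{Kt/M}(f)(x).
\]
Consequently, $\|T_\mu f\|_{\bmo(P)}\le\sqrt{MK}\,\|f\|_{\bmo(P)}$.

For $\mu(\xi)=M|\xi|^{iD/M}$ one has $\kappa_1(\mu)=K$, and the constant in
the BMO bound cannot be smaller than
$\bigl(\frac\pi2MD\tanh\frac{\pi D}{2M}\bigr)^{1/2}$.
\end{theorem}
\begin{proof}
Both $k$ and $v_t$ vanish when $\xi\eta<0$. On each half-line they are the
Dirichlet Green functions of $-\frac12\partial^2$ and of
$(t^2-\partial^2)/(2t)$, respectively. Thus $\HH(k)$ and $\HH(v_t)$ are the
completions of $C_c^\infty(\RR\setminus\{0\})$ for the norms
\begin{equation}\label{eq:green}
 \|u\|_{\HH(k)}^2=\frac12\|u'\|_2^2,\qquad
 \|u\|_{\HH(v_t)}^2=\frac1{2t}\bigl(\|u'\|_2^2+t^2\|u\|_2^2\bigr).
\end{equation}
If $u$ is Lipschitz with compact support in $\RR\setminus\{0\}$, an
integration by parts gives Hardy's identity
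\[
 \|u'\|_2^2=p(u)^2+q(u)^2,\qquad
 p(u)=\Bigl\|u'-\frac u{2\xi}\Bigr\|_2,\quad
 q(u)=\Bigl\|\frac u{2\xi}\Bigr\|_2.
\]
The product rule gives $p(\mu u)\le Mp(u)+2Dq(u)$ and $q(\mu u)\le Mq(u)$.
The matrix
\begin{equation}\label{eq:matrix}
 \begin{pmatrix}M&2D\\0&M\end{pmatrix}
\end{equation}
has singular values $\sqrt{M^2+D^2}\pm D$. Hence
$\|(\mu u)'\|_2\le K\|u'\|_2$, and \eqref{eq:multiplier} gives
$[\mu]k\preceq K^2k$. With $t'=Kt/M$ we also get
\[
 \|\mu u\|_{\HH(v_{t'})}^2
 \le\frac M{2Kt}\bigl(K^2\|u'\|_2^2+K^2t^2\|u\|_2^2\bigr)
 =MK\|u\|_{\HH(v_t)}^2.
\]
By Lemma~\ref{lem:time} and \eqref{eq:multiplier}, therefore,
\begin{equation}\label{eq:line-kernels}
 [\mu]v_t\preceq K^2v_t,\qquad [\mu]v_t\preceq MK\,v_{Kt/M}.
\end{equation}
Lemma~\ref{lem:fourier} converts these into the two variance estimates, and
the second of them gives the BMO bound. The lower bounds are proved in
Appendix~\ref{app:lower}.
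\end{proof}

\begin{theorem}\label{thm:riesz}
Let $R_j$ have symbol $-i\xi_j/|\xi|$, and let
$\varkappa=\Gamma(1/4)/\Gamma(3/4)$. For $n\ge1$ and $f\in L^2(\RR^n)$,
\[
 \sum_{j=1}^nV_t(R_jf)(x)\le\varkappa^2\,V_t(f)(x),\qquad t>0,\ x\in\RR^n.
\]
No smaller constant is valid for all $n$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:time} and~\ref{lem:fourier}, it suffices to prove
\begin{equation}\label{eq:riesz-kernel}
 \omega k\preceq\varkappa^2k.
\end{equation}
We do so for an arbitrary Hilbert space $E$. By \eqref{eq:mellin}, it is
enough that $w_j\le\varkappa^2w_{j+1}$ for every $j\ge0$. With
$r(a,y)=|\Gamma(a+iy)/\Gamma(a+\frac12+iy)|$, we have
\[
 \frac{w_j(\tau)}{w_{j+1}(\tau)}
 =\frac{j+1}2\,r\Bigl(\frac j2-\frac14,\frac\tau2\Bigr)^2.
\]
For $a>0$, the beta integral $\int_0^1u^{a+iy-1}(1-u)^{-1/2}\,du$ shows that
$r(a,y)\le r(a,0)$. For $a>1/2$, the log-convexity of $\Gamma$ gives
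$r(a,0)^2\le1/(a-\frac12)$. There are three cases.

If $j=1$, the ratio is at most $r(\frac14,0)^2=\varkappa^2$, with equality at
$\tau=0$. If $j\ge2$, it is at most $2(j+1)/(2j-3)\le6$. If $j=0$, the
functional equation gives $r(-\frac14,y)=r(\frac34,y)$, so the ratio is at
most $2$. Since $\varkappa^2>8$, this proves \eqref{eq:riesz-kernel}.
Optimality is proved in Appendix~\ref{app:lower}.
\end{proof}

\subsection{Matrix-valued and operator-valued functions}
Consider a semifinite von Neumann algebra $(\cM,\Tr)$. The column and row
variances of $f\in L^2(\RR^n;L^2(\cM))$ are the $L^1(\cM)$-valued functions
\[
 V_{t,c}(f)=P_t(f^*f)-(P_tf)^*P_tf,\qquad V_{t,r}(f)=V_{t,c}(f^*).
\]

\begin{corollary}\label{cor:operator}
The variance inequalities of Theorems~\ref{thm:main}, \ref{thm:line}
and~\ref{thm:riesz} hold for $V_{t,c}$ and for $V_{t,r}$, in the order of
$L^1(\cM)$ and with unchanged constants. So do the resulting column and row
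BMO bounds.
\end{corollary}
\begin{proof}
Fix a positive $a\in\cM$, and let $f_l$ be the coordinates of $fa^{1/2}$ in
an orthonormal basis of $L^2(\cM)$. Then
$\Tr(aV_{t,c}(f)(x))=\sum_lV_t(f_l)(x)$, and the coordinates of
$(T_\mu f)a^{1/2}$ are $T_\mu f_l$. Summing the scalar inequalities over $l$
proves the column case, since $a$ is arbitrary. For rows use $a^{1/2}f$.
\end{proof}

\section{Schur multipliers}\label{sec:schur}

Let $\Omega$ be a $\sigma$-finite measure space such that $H=L^2(\Omega)$ is
separable. Let $b:\Omega\to E$ be measurable, and let $0<\alpha<2$. We write
$K_X$ for the kernel of $X\in S_2(H)$. For $m\in L^\infty(\Omega^2)$, define
\[
 K_{M_mX}=mK_X,\qquad
 K_{S_tX}(x,y)=e^{-t|b(x)-b(y)|^\alpha}K_X(x,y).
\]
The column variance and the associated seminorm are
\[
 W_t(X)=S_t(X^*X)-(S_tX)^*S_tX,\qquad
 \|X\|_{\bmo_c(S)}=\sup_{t>0}\|W_t(X)\|^{1/2}.
\]
On a countable set, every real symmetric conditionally negative definite
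kernel vanishing on the diagonal has the form $|b(x)-b(y)|^2$ \cite{Sch38}.
So the case $\alpha=1$ contains the Poisson semigroups of all such kernels.

For $x\in\Omega$ put $b_x=b-b(x)$ and $\Omega_x=\{b_x\ne0\}$. We apply
Section~\ref{sec:kernels} to the pair $(\Omega_x,b_x)$, and we write $\HH_x$
for the resulting space $\HH(k)$. Finally, let $\kappa_c(m)$ be the least $K$
such that $W_t(M_mX)\le K^2W_t(X)$ for all $X\in S_2(H)$ and $t>0$.

\begin{theorem}\label{thm:schur}
\begin{enumerate}
\item[\textup{(i)}] The constant $\kappa_c(m)$ equals the essential supremum
over $x$ of the norm of multiplication by $m(x,\cdot)$ on $\HH_x$. Moreover,
$C^{-1}A_c(m)\le\kappa_c(m)\le CA_c(m)$, where $C$ depends only on $\alpha$ and
\[
 A_c(m)=\esssup_x\ \sup_{t>0}\ t^{-1/2}
 \bigl\|m(x,\cdot)\,\phi_t(b_x)\bigr\|_{\HH_x}.
\]
In particular, $\|M_mX\|_{\bmo_c(S)}\le CA_c(m)\|X\|_{\bmo_c(S)}$.
\item[\textup{(ii)}] Let $\alpha=1$. Let $m_i(x,y)$ be the coordinates of
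$b_x(y)/|b_x(y)|$ in an orthonormal basis of $E$, with $m_i(x,y)=0$ when
$b_x(y)=0$. Then
\[
 \sum_iW_t(M_{m_i}X)\le\varkappa^2\,W_t(X).
\]
\item[\textup{(iii)}] Let $\alpha=1$, $\Omega=E=\RR$ and $b(x)=x$, and let
$M,D,K$ be as in Theorem~\ref{thm:line}. Suppose that $|m|\le M$, and that
almost every section $m(x,\cdot)$ is locally absolutely continuous off $x$,
with $|x-y|\,|\partial_ym(x,y)|\le D$. Then
\[
 W_t(M_mX)\le K^2\,W_t(X),\qquad W_t(M_mX)\le MK\,W_{Kt/M}(X).
\]
The first constant is optimal, and the second inequality gives the bound
$\sqrt{MK}$ for the seminorm $\bmo_c(S)$.
\end{enumerate}
The inequalities remain valid under matrix amplification. The statements for
the row variance $W_t(X^*)$ follow on replacing $m(x,y)$ by
$\overline{m(y,x)}$.
\end{theorem}

\subsection{Proof by sections}
Denote by $Q_B^x$ the form $Q_B$ for the pair $(\Omega_x,b_x)$.

\begin{lemma}\label{lem:sections}
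Let $(m_i)$ be a countable family with $\sum_i|m_i|^2$ bounded, and let
$t,t'>0$. Then $\sum_iW_t(M_{m_i}X)\le K^2W_{t'}(X)$ for all $X\in S_2(H)$ if
and only if
\begin{equation}\label{eq:sections}
 \sum_i[m_i(x,\cdot)]\,v_t\preceq K^2v_{t'}\quad\text{on }\Omega_x,
 \quad\text{for almost every }x.
\end{equation}
In that case the inequality also holds at every matrix level.
\end{lemma}
\begin{proof}
Since $b(y)-b(z)=b_x(y)-b_x(z)$, the kernel of $W_t(X)$ is
\[
 (y,z)\longmapsto\int_\Omega\overline{K_X(x,y)}\,K_X(x,z)\,
 v_t(b_x(y),b_x(z))\,dx.
\]
The kernel $v_t$ vanishes if either argument is zero. Hence, for $\zeta\in H$,
\begin{equation}\label{eq:schur-variance}
 \langle W_t(X)\zeta,\zeta\rangle
 =\int_\Omega Q^x_{v_t}\bigl(K_X(x,\cdot)\zeta\bigr)\,dx.
\end{equation}
Fubini's theorem applies because $|v_t|\le1$ and
$\int\|K_X(x,\cdot)\zeta\|_1^2\,dx\le\|X\|_2^2\|\zeta\|_2^2$. This proves that
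\eqref{eq:sections} is sufficient. At the matrix level $q$, the function
$K_X(x,\cdot)\zeta$ takes values in $\mathbb C^q$, and we sum over its
coordinates.

For necessity, factor $g\in L^1(\Omega)$ as $g=g_1\zeta$ with $g_1,\zeta\in H$.
Take $K_X(x,y)=\mathbf1_F(x)g_1(y)$, where $F$ is any set of finite measure.
Then \eqref{eq:schur-variance} shows that
\[
 \sum_iQ^x_{v_t}(m_i(x,\cdot)g)\le K^2Q^x_{v_{t'}}(g)
 \qquad\text{for almost every }x.
\]
Let $g$ run through a countable dense subset of $L^1(\Omega)$. Both sides are
continuous in $g$, so \eqref{eq:sections} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Apply Lemma~\ref{lem:sections} for rational $t=t'$, and use continuity in
$t$. This gives
\[
 \kappa_c(m)=\esssup_x\kappa([m(x,\cdot)]).
\]
Part (i) now follows from \eqref{eq:multiplier} and
Proposition~\ref{prop:testing}. The functions of $x$ involved are
measurable, since countably many test functions and times determine them.

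In (ii), $\sum_i[m_i(x,\cdot)]=\omega$ on $\Omega_x$. So the assertion follows
from \eqref{eq:riesz-kernel} and Lemmas~\ref{lem:time}
and~\ref{lem:sections}. In (iii), apply \eqref{eq:line-kernels} to
$\mu(\xi)=m(x,x+\xi)$ and use Lemma~\ref{lem:sections}. By (i) and
Theorem~\ref{thm:line}, the symbol $M|x-y|^{iD/M}$ has $\kappa_c=K$. Finally,
$(M_mX)^*=M_{m^\dagger}(X^*)$ with $m^\dagger(x,y)=\overline{m(y,x)}$, which
gives the row statements.
\end{proof}

\paragraph{Euclidean symbols.}
For $\Omega=E=\RR^n$ and $b(x)=x$, part (i) and Theorem~\ref{thm:main} give
\[
 \kappa_c(m)=\esssup_x\kappa_\alpha(m(x,x+\cdot))
 \asymp_{n,\alpha}\esssup_x\|m(x,x+\cdot)\|_{((n+\alpha)/2)}.
\]
A Sobolev condition of order greater than $n/2$ in each variable separately
is the type of hypothesis used in \cite[Theorem A$'$]{CGPT}. It is therefore
equivalent to column and row variance domination for some $\alpha\in(0,2)$.

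\paragraph{Group algebras.}
Let $b:G\to E$ be a cocycle for an orthogonal action of a countable group,
and let $P_t\lambda_g=e^{-t|b(g)|^\alpha}\lambda_g$ on the group von Neumann
algebra. Consider finite sums $f=\sum_gf_g$, where
$f_g=a_g\otimes\lambda_g$ and the $a_g$ are matrices. Since
$|b(g^{-1}h)|=|b(h)-b(g)|$,
\[
 V_{t,c}(f)=\sum_{g,h}v_t(b(g),b(h))\,f_g^*f_h.
\]
So $[\mu]v_t\preceq K^2v_t$ on $\{b\ne0\}$ implies
$V_{t,c}(T_\mu f)\le K^2V_{t,c}(f)$. The converse follows by taking matrix
units $a_g=e_{1,g}$ and conjugating by $\sum_ge_{g,g}\otimes\lambda_g$. The
best constant valid at all matrix levels is thus $\kappa([\mu])$.
Proposition~\ref{prop:testing} characterizes it even when the cocycle is
infinite-dimensional.

\appendix
\section{The testing condition and H\"ormander's condition}\label{app:hormander}

We prove \eqref{eq:hormander} by a standard dyadic argument. Put
$s=(n+\alpha)/2$ and $\HH=\HH(k)$, and recall that
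$\sum_{j\in\mathbb Z}\chi(2^{-j}\xi)=1$ for $\xi\ne0$. Implied constants may
depend on $n$, $\alpha$ and $\chi$. The homogeneity of $k$ gives
\[
 \|u(R\,\cdot)\|_\HH=R^{\alpha/2}\|u\|_\HH,\qquad
 \kappa_\alpha(\mu(R\,\cdot))=\kappa_\alpha(\mu),\qquad
 A_\alpha(\mu)=\sup_{R>0}\|\mu(R\,\cdot)\phi_1\|_\HH.
\]
Also $|u|^2\le2L\|u\|_\HH^2$, since $k(\xi,\xi)=2L(\xi)$. Together with
\eqref{eq:sobolev}, this shows that $\|u\|_\HH\asymp\|u\|_{H^s}$ for bounded
$u$ vanishing outside the support of $\chi$. By \eqref{eq:multiplier},
\[
 \|\chi\,\mu(R\,\cdot)\|_{H^s}\lesssim\|\chi\,\mu(R\,\cdot)\|_\HH
 \le\kappa_\alpha(\mu)\|\chi\|_\HH.
\]
Thus $\|\mu\|_{(s)}\lesssim\kappa_\alpha(\mu)$.

For the converse, each derivative of $\phi_1(2^j\cdot)$ is
$O(\min\{2^{j\alpha},1\})$ near the support of $\chi$. Therefore
\[
 \|\mu\phi_1\|_\HH
 \le\sum_{j\in\mathbb Z}2^{-j\alpha/2}
 \|\chi\,\mu(2^j\cdot)\,\phi_1(2^j\cdot)\|_\HH
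 \lesssim\sum_{j\in\mathbb Z}2^{-|j|\alpha/2}\,\|\mu\|_{(s)}.
\]
The right side does not change when $\mu$ is dilated. Hence
$\kappa_\alpha(\mu)\le CA_\alpha(\mu)\lesssim\|\mu\|_{(s)}$.

\section{Lower bounds}\label{app:lower}

In this appendix $\alpha=1$.

\subsection*{The pointwise constant on the line}
Let $\mu(\xi)=M|\xi|^{i\gamma}$ with $\gamma=D/M$. Take a nonzero
$\psi\in C_c^\infty(\RR)$ and $\tau\in\RR$, and put
$u_\varepsilon(\xi)=\xi^{1/2+i\tau}\psi(\varepsilon\log\xi)\mathbf1_{\{\xi>0\}}$.
The change of variable $\xi\mapsto\varepsilon\log\xi$ gives
\[
 \lim_{\varepsilon\to0}
 \frac{\|(\mu u_\varepsilon)'\|_2^2}{\|u_\varepsilon'\|_2^2}
 =\frac{(M\tau+D)^2+M^2/4}{\tau^2+1/4}.
\]
This is the squared factor by which the matrix \eqref{eq:matrix} stretches
the vector $(\tau,1/2)$. Its supremum over $\tau$ is $K^2$. By
\eqref{eq:multiplier} and \eqref{eq:green}, $\kappa_1(\mu)\ge K$.

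\subsection*{The BMO constant on the line}
Keep the same symbol, with $D>0$. The functions
$f_N(x)=|x|^{i\gamma}\mathbf1_{\{|x|\le N\}}$ belong to $L^2$, and
$\|f_N\|_{\bmo(P)}\le\|f_N\|_\infty=1$. Away from the origin, the Fourier
transforms of $|x|^{i\gamma}$ and $\log|x|$ are $a_\gamma|\xi|^{-1-i\gamma}$
and $-\pi|\xi|^{-1}$, where
\[
 a_\gamma=-2i\,\Gamma(1+i\gamma)\sinh(\pi\gamma/2),\qquad
 |a_\gamma|^2=2\pi\gamma\tanh(\pi\gamma/2).
\]
If $\widehat g\in C_c^\infty(\RR\setminus\{0\})$, then $T_\mu g$ is a Schwartz
function. Since $\mu$ is even,
\[
 \int(T_\mu f_N)\,g=\int f_N\,T_\mu g\ \longrightarrow\
 \int|x|^{i\gamma}\,T_\mu g=-\frac{Ma_\gamma}\pi\int g(x)\log|x|\,dx.
\]
Let $p(x)=1/(\pi(1+x^2))$. Since $\int g=0$, the left side is at most
$V_1(T_\mu f_N)(0)^{1/2}\|g\|_{L^2(dx/p)}$ in absolute value. Such functions
$g$ are dense in the mean-zero subspace of $L^2(dx/p)$, because the Fourier
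image of that subspace is $\{u\in H^1(\RR):u(0)=0\}$. Finally, $\log|x|$ has
mean $0$ and variance $\pi^2/4$ with respect to $p(x)\,dx$. As
$V_1(T_\mu f_N)$ is continuous, we conclude that
\[
 \sup_N\|T_\mu f_N\|_{\bmo(P)}^2\ge\frac{M^2|a_\gamma|^2}4
 =\frac\pi2MD\tanh\frac{\pi D}{2M}.
\]
This completes the proof of Theorem~\ref{thm:line}.

\subsection*{The Riesz transforms}
Suppose that the inequality of Theorem~\ref{thm:riesz} holds for all $n$ with
a constant $K$ in place of $\varkappa$. By Lemmas~\ref{lem:time}
and~\ref{lem:fourier}, the continuous kernel $(K^2-\omega)k$ is positive
semidefinite on every $\RR^n\setminus\{0\}$.

Fix finitely many radii $r_l>0$ and complex coefficients $a_l$. Put
$h(\tau)=\sum_la_lr_l^{1/2+i\tau}$ and $w_{-1}=0$. For unit vectors $e,e'$,
formula \eqref{eq:mellin} gives
\[
 \sum_{l,l'}\overline{a_l}\,a_{l'}\,
 \bigl((K^2-\omega)k\bigr)(r_le,r_{l'}e')=F(\langle e,e'\rangle),\qquad
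 F(c)=\sum_{j\ge0}c^j\int_\RR(K^2w_j-w_{j-1})|h|^2\,d\tau.
\]
The series converges absolutely on $[-1,1]$, and $F(\langle e,e'\rangle)$ is
positive semidefinite on spheres of every dimension. By Schoenberg's theorem
on spheres \cite{Sch42}, a continuous function with this property is a power
series with nonnegative coefficients. In particular,
\[
 \int_\RR(K^2w_2-w_1)|h|^2\,d\tau\ge0
\]
for every trigonometric polynomial $h$ with real frequencies. Thus the
Fourier transform of the continuous integrable function $K^2w_2-w_1$ is
positive definite, and Bochner's theorem gives $K^2w_2\ge w_1$. At $\tau=0$
this says that $K\ge\varkappa$, which completes the proof of
Theorem~\ref{thm:riesz}.

\begin{thebibliography}{99}
\bibitem{Mei}
T. Mei,
\emph{An interpretation of the BMO boundedness of H\"ormander--Mikhlin
multipliers}, arXiv:2611.08192.
\bibitem{JMP}
M. Junge, T. Mei and J. Parcet,
\emph{Noncommutative Riesz transforms---dimension free bounds and Fourier
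multipliers},
Journal of the European Mathematical Society \textbf{20} (2018), 529--595.
Theorem numbers refer to arXiv:1407.2475.
\bibitem{CGPT}
J. M. Conde-Alonso, A. M. Gonz\'alez-P\'erez, J. Parcet and E. Tablate,
\emph{Schur multipliers in Schatten--von Neumann classes},
Annals of Mathematics (2) \textbf{198} (2023), 1229--1260.
\bibitem{GPPR}
A. M. Gonz\'alez-P\'erez, J. Parcet, J. P\'erez Garc\'ia and \'E. Ricard,
\emph{Riesz--Schur transforms}, arXiv:2411.09324.
\bibitem{MWY}
B. Muckenhoupt, R. L. Wheeden and W.-S. Young,
\emph{$L^2$ multipliers with power weights},
Advances in Mathematics \textbf{49} (1983), 170--216.
\bibitem{Cowling}
M. G. Cowling, \emph{Harmonic analysis on semigroups},
Annals of Mathematics (2) \textbf{117} (1983), 267--283.
\bibitem{JM}
M. Junge and T. Mei,
\emph{BMO spaces associated with semigroups of operators},
Mathematische Annalen \textbf{352} (2012), 691--743.
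\bibitem{FMS}
T. Ferguson, T. Mei and B. Simanek,
\emph{$H^\infty$-calculus for semigroup generators on BMO}, arXiv:1701.06623.
\bibitem{CW}
R. R. Coifman and G. Weiss,
\emph{Extensions of Hardy spaces and their use in analysis},
Bulletin of the American Mathematical Society \textbf{83} (1977), 569--645.
\bibitem{Aronszajn}
N. Aronszajn, \emph{Theory of reproducing kernels},
Transactions of the American Mathematical Society \textbf{68} (1950), 337--404.
\bibitem{Sch38}
I. J. Schoenberg, \emph{Metric spaces and positive definite functions},
Transactions of the American Mathematical Society \textbf{44} (1938), 522--536.
\bibitem{Yosida}
K. Yosida, \emph{Functional Analysis}, sixth edition, Springer, 1980.
\bibitem{Sch42}
I. J. Schoenberg, \emph{Positive definite functions on spheres},
Duke Mathematical Journal \textbf{9} (1942), 96--108.
\end{thebibliography}
\end{document}
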